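\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ade}{\mathbf{A}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\gU}{\mathfrak{U}}
\newcommand{\gm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title{Adelic torsors and linear algebra}
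\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the theorem of Gille and Moret-Bailly on adelic points of torsors. It uses neither Bruhat--Tits theory nor compactifications.

\medskip

\noindent{\bf R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Gille et Moret-Bailly sur les points ad\'eliques des torseurs, sans th\'eorie de Bruhat--Tits ni compactifications.

\section{Introduction}

In \cite{GMB}, Gille and Moret-Bailly consider a restricted product $\ade$ of henselian valued fields $K_v$, a smooth $\ade$-group scheme $G$ and a $G$-torsor $f:X\to Y$. Is the image $I$ of $X(\ade)$ closed in $Y(\ade)$, and is $X(\ade)\to I$ a principal $G(\ade)$-fibration? They answer both questions positively (the second when there are finitely many archimedean places) under one condition on $G$: for almost all $v$, a torsor over the valuation ring $O_v$ which is trivial over $K_v$ is trivial. They verify this condition for groups with connected fibres when the residue fields are finite or pseudo-algebraically closed, and for all algebraic groups over a field of characteristic zero \cite[Cor.~6.3, Cor.~6.7, Th.~6.8]{GMB}.

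We prove these three statements again, with no additional hypothesis (Theorem~\ref{main}, Corollary~\ref{connected} and Theorem~\ref{charzero}). The original proof depends on two substantial theorems, and both are removed.

The first is the Grothendieck--Serre theorem for reductive groups over valuation rings, due to Nisnevich \cite{N} in the discrete case and to Guo \cite{Guo} in general. Its proof reduces to valuations of rank one, then to anisotropic groups, and ends with Bruhat--Tits theory. We obtain the henselian case, in any rank, from about a page of linear algebra. Two generically isomorphic torsors under $H\subset\GL_n$ come from integral points of the affine scheme $\GL_n/H$ which differ by a diagonal matrix. The reductions of these points have a common limit under two opposite cocharacters, and each is rationally conjugate to that limit.

The second is Nagata's compactification theorem, used in \cite{GMB} to construct global sections. A short estimate on affine charts replaces it. We also build the adelic section in one step, as a product of local sections which preserve integral points. No comparison of topologies on the images is then needed, nor a separate study of smooth morphisms over $O_v$. Besides general facts about schemes and algebraic spaces, the proofs of the three statements quote only Lang's theorem, Chevalley's structure theorem, and the affineness of $\GL_n/H$ for $H$ reductive over a field of characteristic zero.

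The closest precedent for the linear algebra is the proof of the Cartan decomposition by Alper, Halpern-Leistner and Heinloth \cite{AHH}, whose method is taken further in \cite{BCS}. The idea of reducing to $\GL_n$ through the affineness of $\GL_n/H$ is found there, and over a complete discrete valuation ring our Proposition~\ref{GS} can be extracted from the stack-theoretic arguments of \cite[\S3]{AHH}. The argument given here needs no uniformizer, completeness or stacks. From \cite{GMB} we keep the notion of an almost proper morphism, which has its origin in \cite[I.3.6]{O}, its relation to the condition on $G$, and the three-step d\'evissage of $G$.

The paper is arranged as follows. Section~\ref{local} contains two lemmas on valued fields, and \S\ref{restricted} constructs the adelic sections. The main new step is \S\ref{orbits}, which can be read on its own. The results on torsors are deduced in \S\ref{torsors}. A covering property used in \S\ref{restricted} is proved in the appendix.

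\section{Local preliminaries}\label{local}

\subsection{Conventions}

All schemes are separated and of finite presentation over their base ring.

A \emph{valued field} $F$ carries an absolute value which is either archimedean, or ultrametric with values in $\Gamma\cup\{0\}$, where $\Gamma$ is any totally ordered abelian group, written multiplicatively. In the ultrametric case $O$, $\gm$ and $k$ denote the valuation ring, its maximal ideal and its residue field. In the archimedean case we put $O=F$.

An archimedean $F$ is \emph{henselian} if it is algebraically closed in its completion. An ultrametric $F$ is henselian if the local ring $O$ is. In that case $E(O)\to E(k)$ is onto for every smooth $O$-scheme $E$ (Hensel's lemma, \cite[18.5.17]{EGA}).

For an $F$-scheme $Y$, the set $Y(F)$ has the topology obtained from that of $F$ by means of affine charts. For an $O$-scheme $\gY$, we regard $\gY(O)$ as a subspace of $\gY(F)$.

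\subsection{Bounded sets}

Suppose that $F$ is ultrametric. Let $U$ be an affine open subscheme of an $F$-scheme $Y$, and let $u_1,\dots,u_n$ generate the algebra $F[U]$. Put
\[
h_U(y)=\max\bigl(1,|u_1(y)|,\dots,|u_n(y)|\bigr)\quad\text{for } y\in U(F),
\]
and $h_U=\infty$ on the rest of $Y(F)$. The following estimate is of a kind familiar from the theory of heights.

\begin{lemma}\label{bounded}
For $\gamma\in\Gamma$, the sets $\{h_U\le\gamma\}$ and $\{h_U<\gamma\}$ are open and closed in $Y(F)$. In particular, $\gY(O)$ is open and closed in $\gY(F)$ for every $O$-scheme $\gY$.
\end{lemma}

\begin{proof}
Since $h_U$ is locally constant on the open set $U(F)$, it suffices to show that $h_U>\gamma$ near each point $y\notin U(F)$. Let $W$ be an affine neighbourhood of $y$. As $Y$ is separated, $U\cap W$ is closed in $U\times W$, and it is disjoint from $U\times\{y\}$. Some regular function equals $1$ on the first subscheme and $0$ on the second. This gives an identity
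\[
\textstyle\sum_j a_jb_j=1 \text{ on } U\cap W,\qquad a_j\in F[U],\quad b_j\in F[W],\quad b_j(y)=0.
\]
On $\{h_U\le\gamma\}$ the $|a_j|$ are bounded by some $c\in\Gamma$. So this set misses the neighbourhood of $y$ in $W(F)$ on which all $|b_j|<c^{-1}$.

Finally, if $(\gU_i)$ is a finite affine cover of $\gY$, then $\gY(O)=\bigcup\gU_i(O)$ because $O$ is local, and each $\gU_i(O)$ has the form $\{h_U\le1\}$.
\end{proof}

\subsection{Implicit functions}

We recall the proof of a classical fact.

\begin{lemma}\label{implicit}
Let $F$ be henselian, let $f:X\to Y$ be a smooth morphism of $F$-schemes and let $x\in X(F)$. Then $X(F)\to Y(F)$ has a continuous section through $x$ over a neighbourhood of $y_0=f(x)$.
\end{lemma}

\begin{proof}
Near $x$, the scheme $X$ is \'etale over $Y\times\Aa^d$. Restricting to the slice $Y\times\{a\}$ which contains the image of $x$, we may assume that $f$ is \'etale. By \cite[18.4.6]{EGA} we may then assume that $X$ is open in a hypersurface $P(y,T)=0$ of $Y\times\Aa^1$, with $P$ monic in $T$, and that $x=(y_0,t_0)$ with $c=\partial_TP(y_0,t_0)\ne0$. We need a root $t(y)\in F$, continuous near $y_0$, with $t(y_0)=t_0$.

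If $F$ is archimedean, such a root exists in the completion, and it lies in $F$ because it is algebraic over $F$. If the valuation is trivial, $Y(F)$ is discrete. Otherwise replace $P$ by $(c\varepsilon)^{-1}P(y,t_0+\varepsilon T)$, with $\varepsilon\in F^\times$ small. Then $P(y,T)\in T+\gm[T]$ for $y=y_0$, hence for $y$ near $y_0$. For these $y$ we have $|P(y,a)-P(y,b)|=|a-b|$ for all $a,b\in O$, and Hensel's lemma gives a unique root $t(y)\in O$. It is continuous, since $|t(y)-t(y')|=|P(y,t(y'))|$ tends to $0$ as $y$ tends to $y'$.
\end{proof}

\section{Restricted products}\label{restricted}

\subsection{Models and the adelic topology}

From now on $(K_v)_{v\in V}$ is a family of \emph{henselian} valued fields, with rings $O_v$, and $V_\infty$ is the set of archimedean indices. For $S\subset V$ finite put
\[
\ade_S=\prod_{v\in S}K_v\times\prod_{v\notin S}O_v,\qquad\text{and let}\quad \ade=\bigcup_S\ade_S .
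\]
Schemes, morphisms, group schemes and representable torsors over $\ade$ descend to some $\ade_S$. The descended objects are called \emph{models}. Two models become isomorphic when $S$ is enlarged, and smooth objects have smooth models \cite[\S8, 17.7.8]{EGA}.

Let $\gX$ be a model of $X$ over $\ade_S$. A point of $\gX$ with values in a product of local rings is the same as a family of points with values in the factors (see \cite[proof of Th.~3.6]{C}, or \cite[Th.~1.3]{Bh}). Hence $X(\ade)$ is the union, over finite $T\supset S$, of the sets
\[
\gX(\ade_T)=\prod_{v\in T}X(K_v)\times\prod_{v\notin T}\gX(O_v).
\]
The \emph{adelic topology} is the one for which each of these sets, with its product topology, is an open subspace. It is functorial and compatible with fibre products.

\subsection{Almost proper morphisms}

Let $f:X\to Y$ be a morphism of $\ade$-schemes. We write $f$ also for the maps that it induces on points, and we put $I=f(X(\ade))$ and $I_v=f(X(K_v))$.

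\begin{definition}[{\cite[5.2]{GMB}}]
The morphism $f$ is \emph{almost proper} if it has a model $\gX\to\gY$ such that, for almost all $v$,
\begin{equation}\label{AP}
f(\gX(O_v))=I_v\cap\gY(O_v).
\end{equation}
\end{definition}

\begin{proposition}\label{sections}
Let $f$ be smooth and almost proper.
\begin{enumerate}
\item[\rm(1)] If every $I_v$ is closed in $Y(K_v)$, then $I$ is closed in $Y(\ade)$.
\item[\rm(2)] If $V_\infty$ is finite, $X(\ade)\to I$ has a continuous section near each point of $I$. If $V_\infty$ is empty, it has a continuous section over all of $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarge $S$ so that \eqref{AP} holds for all $v\notin S$. Then
\[
I=\{y\in Y(\ade)\mid y_v\in I_v\text{ for all }v\},
\]
which proves (1).

For (2), assume also that $V_\infty\subset S$. For $v\in S\smallsetminus V_\infty$ put $X'_v=X(K_v)$, and for $v\notin S$ put
\[
X'_v=\gX(O_v)\cup f^{-1}\bigl(Y(K_v)\smallsetminus\gY(O_v)\bigr).
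\]
The set $X'_v$ is open in $X(K_v)$ by Lemma~\ref{bounded}, and it maps onto $I_v$ by \eqref{AP}. By Lemma~\ref{implicit}, $I_v$ is covered by open sets over which $X'_v\to I_v$ has a continuous section. By Proposition~\ref{partition} these open sets can be taken disjoint. We obtain a continuous section $\sigma_v:I_v\to X'_v$, and the choice of $X'_v$ forces
\begin{equation}\label{integral}
\sigma_v\bigl(I_v\cap\gY(O_v)\bigr)\subset\gX(O_v)\qquad(v\notin S).
\end{equation}

Now fix $y^0\in I$. For $v\in V_\infty$, Lemma~\ref{implicit} gives a continuous section $\sigma_v$ over an open neighbourhood $\Omega_v$ of $y^0_v$. The set $\Omega=\{y\in I\mid y_v\in\Omega_v\text{ for }v\in V_\infty\}$ is open in $I$, and equals $I$ if $V_\infty$ is empty. For $y\in\Omega$ put $\sigma(y)=(\sigma_v(y_v))_v$. By \eqref{integral}, $\sigma$ maps $\Omega\cap\gY(\ade_T)$ into $\gX(\ade_T)$, and it does so continuously because both have the topology induced by a product. The sets $\Omega\cap\gY(\ade_T)$ form an open cover of $\Omega$, so $\sigma$ is a continuous section.
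\end{proof}

\section{Orbits of the general linear group}\label{orbits}

\subsection{Over a field}

Let $\GL_n$ act on an affine scheme $Z$ over a field $k$, and let $\lambda:\GG_m\to\GL_n$ be a cocharacter. We write $\lim_{s\to0}\lambda(s)z=z_0$ if $\lambda(s)z$ lies in $Z(k[s])$ and takes the value $z_0$ at $s=0$.

\begin{lemma}\label{limit}
Let $z\in Z(k)$, and suppose that $z_0=\lim_{s\to0}\lambda(s)z$ exists. If the orbit map $\GL_n\to Z$, $g\mapsto gz_0$, is smooth, then $z\in\GL_n(k)\,z_0$.
\end{lemma}

\begin{proof}
The cocharacter $\lambda$ grades $k[Z]$. Homogeneous generators embed $Z$ as a closed subscheme of a finite-dimensional vector space $W=\bigoplus_j W_j$, in such a way that $\lambda(s)$ acts by $s^j$ on $W_j$. Write $z=z_0+z_1+z_2+\cdots$ with $z_j\in W_j$. Suppose that $z\ne z_0$, and let $m>0$ be minimal with $z_m\neq0$. Then
\[
\lambda(s)z\equiv z_0+s^mz_m\pmod{s^{m+1}}.
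\]
Substituting $\lambda(s)z$ in the equations of $Z$ and taking the coefficient of $s^m$, we see that $z_m$ lies in the tangent space $T_{z_0}Z$.

The differential $\mathrm{M}_n(k)\to T_{z_0}Z$ of the orbit map is onto. Since $\lambda$ fixes $z_0$, it respects the gradings, $\mathrm{M}_n(k)$ being graded by conjugation. So $z_m$ is the image of a matrix $\xi$ with $\lambda(s)\xi\lambda(s)^{-1}=s^m\xi$. This matrix raises the weights of $\lambda$ on $k^n$, hence is nilpotent. By the choice of $\xi$ we have $\lambda(s)z\equiv(1+s^m\xi)z_0$ modulo $s^{m+1}$. Therefore, in $Z(k[s])$,
\[
\lambda(s)\,(1+\xi)^{-1}z=(1+s^m\xi)^{-1}\lambda(s)z\equiv z_0\pmod{s^{m+1}}.
\]
This says that $(1+\xi)^{-1}z\in z_0+\bigoplus_{j>m}W_j$. Replace $z$ by this point and repeat. As $W$ has finitely many weights, we reach $z_0$.
\end{proof}

\begin{remark}
Statements of this type are known. For an affine homogeneous space over an algebraically closed field of characteristic zero, conjugacy to the limit by a unipotent element is due to Kraft and Kuttler; see \cite[\S\S1 and 3]{BMRT} for this and for rational versions. A counterpart for torsors on $[\Aa^1/\GG_m]$ is proved by Tannaka duality in \cite[\S3.3]{AHH}.
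\end{remark}

\subsection{Over a valuation ring}

Let $O$ be any valuation ring, with fraction field $F$ and residue field $k$. A bar denotes reduction to $k$.

\begin{proposition}\label{special}
Let $\GL_n$ act on an affine $O$-scheme $Z$. Assume that the orbit map $\GL_{n,k}\to Z_k$ of every point of $Z(k)$ is smooth. If $z,z'\in Z(O)$ are conjugate under $\GL_n(F)$, then $\bar z$ and $\bar z'$ are conjugate under $\GL_n(k)$.
\end{proposition}

\begin{proof}
Let $z'=gz$. Gaussian elimination, with an entry of largest absolute value as the pivot at each step, gives $g=atb$ with $a,b\in\GL_n(O)$ and $t=\diag(t_1,\dots,t_n)$. The group generated by the $|t_j|$ is torsion-free, hence free. It is thus the isomorphic image of a subgroup $\Lambda\subset F^\times$. Absorbing units into $b$, we may assume that all $t_j$ lie in $\Lambda$. Replacing $z$ by $bz$ and $z'$ by $a^{-1}z'$, we may assume that $z'=tz$.

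The diagonal torus grades $O[Z]$ by its characters. Choose homogeneous generators $x_1,\dots,x_N$ of this algebra, with characters $\chi_1,\dots,\chi_N$, so that
\[
x_i(z')=\tau_i\,x_i(z),\qquad\text{where }\tau_i=\chi_i(t)\in\Lambda .
\]
Both $x_i(z)$ and $x_i(z')$ lie in $O$, and $|\tau_i|=1$ implies $\tau_i=1$. Hence
\begin{equation}\label{signs}
\begin{cases}
x_i(\bar z)=0&\text{if }|\tau_i|>1,\\
x_i(\bar z)=x_i(\bar z')&\text{if }|\tau_i|=1,\\
x_i(\bar z')=0&\text{if }|\tau_i|<1.
\end{cases}
\end{equation}

Let $\Sigma$ be the set of those $\tau_i^{\pm1}$ which have absolute value $<1$. No nonempty product of elements of $\Sigma$ equals $1$, so the convex hull of $\Sigma$ in $\Lambda\otimes\QQ$ misses the origin. A separating linear form yields a homomorphism $\ell:\Lambda\to\ZZ$ which is positive on $\Sigma$. The cocharacter
\[
\lambda(s)=\diag\bigl(s^{\ell(t_1)},\dots,s^{\ell(t_n)}\bigr)
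\]
multiplies the coordinate $x_i$ by $s^{\ell(\tau_i)}$. In the three cases of \eqref{signs}, the exponent $\ell(\tau_i)$ is respectively negative, zero and positive. So \eqref{signs} says that the limits
\[
\lim_{s\to0}\lambda(s)\bar z\qquad\text{and}\qquad\lim_{s\to0}\lambda(s)^{-1}\bar z'
\]
exist in $\Aa^N_k$ and are equal. They lie in $Z(k)$, because $Z_k$ is closed in $\Aa^N_k$. By Lemma~\ref{limit}, both $\bar z$ and $\bar z'$ are conjugate to this common limit.
\end{proof}

\section{Torsors}\label{torsors}

\subsection{Conventions; the local image}\label{conv}

Torsors are fppf sheaves, with the group acting on the right. A torsor under a smooth group scheme is a smooth, separated, finitely presented algebraic space over the base \cite[Tag 04U1]{St}. It is proper if the group is, and it is a scheme if the base is a field. When we speak of a torsor $f:X\to Y$, both $X$ and $Y$ are schemes, as in \cite[6.1.2]{GMB}.

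We need two standard facts about algebraic spaces. A proper algebraic space over a valuation ring $O$ has the same points over $O$ as over its fraction field \cite[Tag 0A40]{St}. A point of a separated algebraic space $P$ with values in a field lifts, over the same field, to an affine scheme smooth over $P$ \cite[Th.~6.3]{LMB}. The second fact shows that Hensel's lemma applies to torsors under smooth groups. It also gives the next lemma, by the usual twisting argument (compare \cite[3.4.1]{GGMB}).

\begin{lemma}\label{closed}
Let $F$ be a henselian valued field and $f:X\to Y$ a torsor under a smooth $F$-group $G$. Then $f(X(F))$ is closed in $Y(F)$.
\end{lemma}

\begin{proof}
Let $y\in Y(F)$, and let $P$ be the sheaf on $Y$ of isomorphisms between the torsors $X_y\times Y$ and $X$. \'Etale locally on $Y$ it is isomorphic to $G\times Y$, so it is a smooth separated algebraic space over $Y$. The identity of $X_y$ is an $F$-point of $P$ above $y$. Lift it to an affine scheme $U$ smooth over $P$, and apply Lemma~\ref{implicit} to $U\to Y$. We find that $X_{y'}\cong X_y$ for all $y'$ near $y$. Hence the condition $X_y(F)=\emptyset$ is open.
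\end{proof}

\subsection{Generically trivial torsors}

Here $O$ is a henselian valuation ring, with fraction field $F$ and residue field $k$.

\begin{proposition}\label{GS}
Let $H\subset\GL_{n,O}$ be a smooth closed subgroup such that $Z=\GL_n/H$ is an affine scheme. Then every $H$-torsor $E$ over $O$ with an $F$-point has an $O$-point.
\end{proposition}

\begin{proof}
The projection $q:\GL_n\to Z$ is an $H$-torsor, hence smooth. Over an algebraic closure of $k$, each orbit map has the form $g\mapsto q(gg_0)$, so Proposition~\ref{special} applies to $Z$. The $\GL_n$-torsor induced by $E$ is trivial because $O$ is local. Thus $E\cong q^{-1}(z)$ for some $z\in Z(O)$. As $E(F)\neq\emptyset$, the points $z$ and $q(1)$ are conjugate under $\GL_n(F)$. Their reductions are then conjugate under $\GL_n(k)$, which means that $E(k)\neq\emptyset$. Hensel's lemma finishes the proof.
\end{proof}

\begin{corollary}\label{devissage}
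Let $U\vartriangleleft L\vartriangleleft G$ be smooth $O$-group schemes. Assume that $G/L$ is proper, that $H=L/U$ is as in Proposition~\ref{GS}, and that $U_k$ is an iterated extension of copies of $\GG_a$. Then every $G$-torsor $E$ over $O$ with an $F$-point has an $O$-point.
\end{corollary}

\begin{proof}
Let $e\in E(F)$. Since $E/L$ is proper, the image of $e$ extends to an $O$-point of $E/L$. The preimage of this point is an $L$-torsor $E'\subset E$ with $e\in E'(F)$. The $H$-torsor $E'/U$ has an $F$-point, hence an $O$-point by Proposition~\ref{GS}. The preimage of the latter is a $U$-torsor $E''\subset E'$. It has a $k$-point because $\rH^1(k,\GG_a)=0$, and so an $O$-point by Hensel's lemma.
\end{proof}

\subsection{Application to adelic points}

Following \cite{GMB}, we say that an $\ade$-group scheme $G$ satisfies $\NT(G)$ if it has a model $\gG$ such that $\rH^1(O_v,\gG)\to\rH^1(K_v,\gG)$ has trivial kernel for almost all $v$. This imposes nothing at archimedean $v$.

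\begin{theorem}[{\cite[Cor.~6.3]{GMB}}]\label{main}
Let $G$ be a smooth $\ade$-group scheme satisfying $\NT(G)$. Let $f:X\to Y$ be a $G$-torsor, and put $I=f(X(\ade))$.
\begin{enumerate}
\item[\rm(1)] The set $I$ is closed in $Y(\ade)$.
\item[\rm(2)] If $V_\infty$ is finite, $X(\ade)\to I$ is a principal $G(\ade)$-fibration. If $V_\infty$ is empty, this fibration is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
After enlarging $S$, choose a model $\gX\to\gY$ of $f$ which is a $\gG$-torsor. For $y\in I_v\cap\gY(O_v)$, the fibre $\gX_y$ is a $\gG$-torsor over $O_v$ with a $K_v$-point. If $v$ is not one of the finitely many exceptions in $\NT(G)$, it has an $O_v$-point. So $f$ is almost proper, and it is smooth because $G$ is.

Assertion (1) now follows from Proposition~\ref{sections}(1) and Lemma~\ref{closed}. For (2), let $\sigma:\Omega\to X(\ade)$ be one of the sections given by Proposition~\ref{sections}(2). Let $\delta:X\times_YX\to G$ be the morphism defined by $x\,\delta(x,x')=x'$. The equivariant continuous map
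\[
\Omega\times G(\ade)\longrightarrow f^{-1}(\Omega),\qquad (y,g)\longmapsto\sigma(y)g,
\]
has the continuous inverse $x\mapsto\bigl(f(x),\delta(\sigma(f(x)),x)\bigr)$.
\end{proof}

The next statement applies in particular to the ad\`eles of a global field.

\begin{corollary}[{\cite[Cor.~6.7]{GMB}}]\label{connected}
Assume that the residue field $k_v$ of each ultrametric $K_v$ is finite or pseudo-algebraically closed. Then assertions {\rm(1)} and {\rm(2)} of Theorem~\ref{main} hold for every torsor under a smooth $\ade$-group scheme $G$ with connected fibres.
\end{corollary}

\begin{proof}
Let $\gG$ be a smooth model over $\ade_S$. The locus in $\Spec\ade_S$ where its fibre is geometrically connected is constructible \cite[9.7.7]{EGA} and contains the image of $\Spec\ade$. After enlarging $S$ it is the whole spectrum \cite[8.3.4]{EGA}. For ultrametric $v\notin S$, the special fibre of a $\gG$-torsor over $O_v$ is then geometrically integral. It has a rational point: by definition if $k_v$ is pseudo-algebraically closed, and otherwise by Lang's theorem that torsors under smooth connected groups over finite fields are trivial \cite[Th.~2]{L}. Hensel's lemma gives $\NT(G)$.
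\end{proof}

\subsection{Characteristic zero}

Let $K$ be a field of characteristic zero. Assume that every $K_v$ is an extension of $K$, and that each $a\in K^\times$ satisfies $|a|_v=1$ for almost all $v$. Thus $K\subset\ade$.

\begin{theorem}[{\cite[Th.~6.8]{GMB}}]\label{charzero}
Let $G$ be any $K$-group scheme of finite type. Then assertions {\rm(1)} and {\rm(2)} of Theorem~\ref{main} hold for every $G$-torsor $f:X\to Y$ of $\ade$-schemes.
\end{theorem}

\begin{proof}
In characteristic zero all algebraic groups are smooth. By Chevalley's theorem \cite[Th.~2]{Br}, $G$ has a connected affine normal subgroup $L$ with $G/L$ proper. The unipotent radical $U$ of $L$ is an iterated extension of copies of $\GG_a$, and $H=L/U$ is reductive. Choose an embedding $H\subset\GL_n$. Since $H$ is reductive, $\GL_n/H$ is affine \cite{R}.

These data consist of finitely many schemes and morphisms of finite type. By \cite[\S8, 17.7.8]{EGA} they descend to a finitely generated subring $R\subset K$, in such a way that the groups remain smooth, the quotient maps (including those of the filtration of $U$) remain torsors, $G/L$ remains proper and $\GL_n/H$ remains affine. We have $R\subset\ade_S$ for some finite $S$. Base change gives a model of $G_\ade$ to which Corollary~\ref{devissage} applies at every ultrametric $v\notin S$. So $\NT(G_\ade)$ holds.
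\end{proof}

\begin{remark}
Proposition~\ref{GS} applies to every reductive group scheme $H$ over a henselian valuation ring, in any characteristic. Indeed, tori over a henselian local ring are isotrivial \cite[X.4.6]{SGA3}, so $H$ is a closed subgroup of some $\GL_n$ \cite[Th.~1.1]{G}, and the quotient of $\GL_n$ by a reductive closed subgroup scheme is affine \cite[Th.~9.4.1 and \S9.7]{A}. Corollary~\ref{devissage} therefore gives $\NT(G)$ whenever $G$ has a smooth model $\gG$ with subgroups $\gU\vartriangleleft\mathfrak{L}\vartriangleleft\gG$ such that $\gU$ is smooth with split unipotent fibres, $\mathfrak{L}/\gU$ is reductive and $\gG/\mathfrak{L}$ is proper. This recovers \cite[Cor.~6.6]{GMB} as well. The results quoted in this remark are not used elsewhere.
\end{remark}

\section{Appendix: disjoint refinements}

The following is \cite[Prop.~7.4]{GMB}. The argument with maximal balls is classical and is also used there; the reduction to it is what replaces compactification.

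\begin{proposition}\label{partition}
Let $F$ be an ultrametric valued field, $Y$ an $F$-scheme and $M$ a subspace of $Y(F)$. Every open cover of $M$ is refined by a partition of $M$ into open sets.
\end{proposition}

\begin{proof}
Cover $Y$ by affine open subschemes $U_1,\dots,U_r$. For $y\in Y(F)$, let $i(y)$ be the first index $i$ at which $h_{U_i}(y)$ is minimal, and let $\gamma\in\Gamma$ be this minimum. By Lemma~\ref{bounded}, whichever of the relations $h_{U_j}=\gamma$ and $h_{U_j}>\gamma$ holds at $y$ also holds near $y$. So the function $y\mapsto i(y)$ is locally constant. Its level sets partition $M$ into open subsets, each contained in some $U_i(F)$. We may therefore assume that $M\subset F^n$.

Choose a coinitial subset $\Delta\subset\Gamma$ of which every nonempty subset has a largest element. Let $B(y,\rho)$ be the open ball of $M$ with centre $y$ and radius $\rho$ for the maximum norm. For $y\in M$, let $\rho(y)$ be the largest $\rho\in\Delta$ such that $B(y,\rho)$ lies in a member of the cover. Suppose that $B(y,\rho(y))$ meets $B(y',\rho(y'))$, with $\rho(y)\ge\rho(y')$. Then $B(y',\rho(y))=B(y,\rho(y))$, so $\rho(y')=\rho(y)$ by maximality, and the two balls coincide. The balls $B(y,\rho(y))$ thus form the required partition.
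\end{proof}

\end{document}
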